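# A sumset criterion for double-estimation-friendly inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test of conditional independence of $X$ and $Y$ given $Z$ is double-estimation-friendly (DEF) if it is valid whenever a regression model for one of the two variables is correct. Shah and Bühlmann gave such a test for sparse linear models. We construct a DEF statistic for an arbitrary model class. It is asymptotically standard normal provided that sums of slightly more than $\sqrt n$ members of the class cannot fit random signs. Nothing is assumed about the misspecified variable. The errors of the correct model need $2+\delta$ moments and must be symmetric or identically distributed. The local power is that of the $t$-test with both regressions known.

For $s$-sparse linear models, the criterion holds on every design when $s\log(e+p/n)=o(\sqrt n)$. For a symmetric convex class, it holds on every design when the fat-shattering dimension at scale $t$ is $o(t^{-2})$, which does not require the class to be Donsker. In both families the criterion is also necessary for efficient inference on all designs. We do not give an efficient algorithm for computing the statistic.

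*Keywords:* Conditional independence, double robustness, high-dimensional inference, Rademacher complexity, model misspecification.

## 1. Introduction

Given data $(Y,X,Z)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^{n\times p}$, consider testing $X\perp\!\!\!\perp Y\mid Z$. Shah and Bühlmann (2019) call a statistic DEF if its null distribution is asymptotically standard normal as soon as one of two postulated models, for $Y$ on $Z$ and for $X$ on $Z$, is correct.

Their Theorem 5 proves this for a partial correlation built from square-root Lasso residuals. Besides independent homoscedastic errors with $2+\delta$ moments, it has three requirements:

- The correct model is linear, with sparsity $s=o(\sqrt n/\log p)$.
- The Lasso estimates that model accurately, which is ensured by a compatibility condition on the design.
- The residuals of the misspecified regression satisfy a Lyapunov condition.

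We replace all three by a single condition on the model class.

**Partial correlation as a difference of two fits.** Suppose first that $p\ll n$, and let $F(v)=\min_\beta\|v-Z\beta\|_2^2$. The numerator of the partial correlation is
$$\tfrac14\{F(X+Y)-F(X-Y)\}.$$
If $Y=Z\beta+\varepsilon$ with symmetric errors, this is centred for two reasons. Adding $Z\beta$ does not change $F$, and $F(X+\varepsilon)-F(X-\varepsilon)$ is an odd function of $\varepsilon$.

When $p>n$, this $F$ typically vanishes. Exact invariance is more than we need, however, since the numerator fluctuates on the scale $\sqrt n$. Let us fit $v$ by a sum of members of the model, at a price $\lambda$ for each summand. Adding one member to $v$ then changes the optimal value by at most $\lambda$, which is harmless if $\lambda=o(\sqrt n)$.

At this price the fit can afford somewhat more than $\sqrt n$ summands. It may overfit by much more than $\sqrt n$, but that overfitting cancels between the two fits as long as it is $o(n)$. This suggests the following principle, which we prove.

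> DEF inference is possible whenever sums of slightly more than $\sqrt n$ members of the model cannot fit random signs.

The principle covers linear models with $p=o(n)$, sparse linear models and smooth nonparametric classes at once, as well as their sums. For sparse linear models it removes the design and residual conditions. It also weakens the sparsity condition to $s\log(e+p/n)=o(\sqrt n)$, so that $s=o(\sqrt n)$ suffices when $p\asymp n$. For sparse and for convex models we show that it cannot be improved.

There are two costs. The statistic is defined by a combinatorial optimisation. We also require the errors to be symmetric or identically distributed, which Shah and Bühlmann do not. Proposition 7 shows that some such requirement is unavoidable once the design is unrestricted.

### 1.1 Relation to double robustness

The usual analysis of doubly robust estimators bounds the bias by a product of two estimation errors, so both regressions must be learnt (Chernozhukov et al., 2018). Smucler, Rotnitzky and Robins (2019) and Dukes, Avagyan and Vansteelandt (2020) allow one high-dimensional model to be wrong, under conditions on the design and on the misspecified fit.

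Balancing methods need a model only for the outcome (Javanmard and Montanari, 2014; Athey, Imbens and Wager, 2018; Hirshberg and Wager, 2021). For general classes and bounded i.i.d. data, Gu, Yin, Cai and Fan (2026) obtain the rate $n^{-1/2}$ when the outcome regression lies in a class with critical radius $O(n^{-1/4})$, the other regression being arbitrary. Gu (2026) treats both directions, choosing the estimator according to which regression is better approximated. Our statistic makes no such choice, and Example 2 relates our condition to theirs.

### 1.2 Other related work

Law and Ritov (2019) removed the compatibility condition by exponential weighting. They assume sub-Gaussian errors and that both regressions have sparsity $o(\sqrt n/\log p)$.

Our lower bound for sparse models adapts the mixture arguments of Ren et al. (2015) and Cai and Guo (2017). For convex classes, linear functionals are governed by a modulus of continuity (Donoho, 1994). The convex case of Theorem 6 is in that tradition, and its new feature is the DEF property.

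Estimating a covariance by polarising a robust scale estimate goes back to Gnanadesikan and Kettenring (1972). Yu and Bien (2019) use the optimal value of a penalised regression to estimate a variance.

### 1.3 Organisation of the paper

Section 2 defines the statistic and gives its null distribution and power. Section 3 checks the criterion in high-dimensional models, and Section 4 studies its necessity. Section 5 is a discussion. All proofs are in the appendix.

## 2. General models

We treat $Z$ as fixed, and random designs are handled by conditioning. All objects may depend on $n$. We write $\|\cdot\|$ for the Euclidean norm and $[t]_c=\max\{-c,\min(t,c)\}$, applied coordinatewise to vectors.

### 2.1 The sumset condition

A *model* is a nonempty set $\mathcal F\subseteq\mathbb R^n$ of candidate regression vectors, such as $\{Z\beta:\|\beta\|_0\le s\}$. If different models are postulated for $X$ and $Y$, then $\mathcal F$ is their union. Put $\mathcal F_0=\{0\}$ and
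$$\mathcal F_l=\Big\{\sum_{j=1}^l t_jf_j:\ |t_j|\le1,\ f_j\in\mathcal F\Big\}.$$
With $\zeta_1,\dots,\zeta_n$ independent uniform signs, define
$$r(l)=\frac1n\,\mathbb E\sup_{g\in\mathcal F_l}\sum_{i=1}^n\zeta_i[g_i]_1 .$$
Our condition is the following.

**(S)** There are integers $k=k_n$ with $k/\sqrt n\to\infty$ and $r(k)\to0$.

Passing to the closure of $\mathcal F$ does not change $r$. We therefore take $\mathcal F$ closed, which allows the choices below to be made measurably.

### 2.2 The test statistic

Let $\gamma_n\to0$ be an upper bound for $\sqrt n/k+r(k)+n^{-1/2}$, and set
$$K=\lceil\log(1/\gamma_n)\rceil,\qquad \eta=1/\log K,\qquad \lambda=5K^2n/k .$$
Thus $K\to\infty$, $K=O(\log n)$, and $K^c\gamma_n\to0$ for every fixed $c$. With the truncated loss $\rho(t)=\min(t^2,4K^2)$, define
$$F(v)=\inf_{l\ge0}\ \inf_{g\in\mathcal F_l}\Big\{\sum_{i=1}^n\rho(v_i-g_i)+\lambda l\Big\}.$$
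The sets $\mathcal F_l$ are symmetric and satisfy $\mathcal F_l+\mathcal F_{l'}=\mathcal F_{l+l'}$. Hence $F$ is even, and
$$|F(v+g)-F(v)|\le\lambda l\qquad\text{for all }v\in\mathbb R^n,\ g\in\mathcal F_l. \tag{1}$$

We apply $F$ to residuals that resemble noise. Let
$$\kappa(v)=\sum_i(|v_i|-K/4)_+^2,\qquad \nu(v)=\kappa(v)+\sup_{g\in\mathcal F_k}|\langle v,[g]_K\rangle|,$$
$$\mathcal U=\{u\in\mathbb R^n:\ \nu(u)\le\eta n,\ \|u\|^2\ge\sqrt\eta\,n\}.$$
The set $\mathcal U$ is compact, and by Lemma 9 it is nonempty for large $n$. The residual $R(V)$ of a vector $V$ is defined as follows.

1. If $V-g\in\mathcal U$ for some $g\in\mathcal F_K$, set $R(V)=V-g$ for one such $g$.
2. Otherwise, let $R(V)$ maximise $\langle u,V\rangle/\|u\|$ over $u\in\mathcal U$.

Writing $R^X=R(X)$ and $R^Y=R(Y)$, our statistic is
$$T=T(Y,X)=\sqrt n\,\frac{F(R^X+R^Y)-F(R^X-R^Y)}{4\|R^X\|\,\|R^Y\|}.$$
It is symmetric in $X$ and $Y$. If $F(v)$ were replaced by $\|v\|^2$, it would be $\sqrt n$ times the correlation of the two residuals.

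### 2.3 Symmetric errors

Fix constants $M,\delta>0$ and an integer $m\geq 1$, none of which is used to compute $T$. Consider the following assumptions.

- **(Y)** We have $Y=f+\varepsilon$ with $\mathbb P(f\in\mathcal F_m)\to1$. Given $X$, the $\varepsilon_i$ are independent, with mean zero, common variance $\sigma^2\ge1/M$ and $\mathbb E|\varepsilon_i|^{2+\delta}\le M$.
- **(Y-sym)** (Y) holds and, given $X$, each $\varepsilon_i$ is symmetric.
- **(Y-id)** (Y) holds and, given $X$, the $\varepsilon_i$ are identically distributed.

Let (X), (X-sym) and (X-id) be the same assumptions with the roles of $X$ and $Y$ exchanged. When $X\perp\!\!\!\perp Y\mid Z$ and $f$ is determined by $Z$, conditioning on $X$ has no effect, so these are just statements that one regression model is correct. We do, however, allow $f$ to depend on $X$ and on $\varepsilon$.

Under (Y-sym), $R^Y$ differs from $\varepsilon$ by an element of $\mathcal F_{2K}$ with high probability. By (1), replacing $R^Y$ by $\varepsilon$ moves the difference of the two fits by at most $4K\lambda$, which is negligible. What remains is $4\langle R^X,\varepsilon\rangle$ plus an odd function of $\varepsilon$, and we show that the latter has negligible variance.

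**Theorem 1.** *Assume (S). If either (Y-sym) or (X-sym) holds, then $T\xrightarrow{d}\mathcal N(0,1)$.*

*More generally, suppose $Y=f+d+\varepsilon$, where $f$ and $\varepsilon$ are as in (Y-sym) and $d$ is a function of $X$ with $\|d\|=O_{\mathbb P}(1)$. Then*
$$T=\frac{\langle R^X,d\rangle}{\sigma\|R^X\|}+\frac{\langle R^X,\varepsilon\rangle}{\sigma\|R^X\|}+o_{\mathbb P}(1), \tag{2}$$
*and the second term is asymptotically standard normal given $X$.*

The theorem holds along every sequence of distributions, so the convergence is uniform. Under (Y-sym) the vector $X$ is entirely arbitrary. This robustness costs no local power.

**Theorem 2.** *Assume (S). Let $Y=\theta X+f+\varepsilon$, with $f,\varepsilon$ as in (Y-sym) and $\sqrt n\,\theta\to h\in(0,\infty)$. Let $X=\mu+\xi$, where $\mu$ is deterministic and the $\xi_i$ are independent, with mean zero, variance $\tau^2\ge1/M$ and $\mathbb E|\xi_i|^{2+\delta}\le M$.*

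*(i) If $\mu\in\mathcal F_m$, then $T-h\tau/\sigma\xrightarrow{d}\mathcal N(0,1)$.*

*(ii) If $\mu$ is any vector with $\max_i|\mu_i|=O(1)$, then $\mathbb P(T>z)\ge\Phi(h\tau/\sigma-z)-o(1)$ for each $z$.*

Here $\Phi(h\tau/\sigma-z)$ is the asymptotic power of the $t$-test that knows $f$ and $\mu$.

### 2.4 Identically distributed errors

Skewed errors can be symmetrised by taking contrasts. Let $H_j$ be the $\lfloor n/2^j\rfloor\times n$ Haar matrix. Its rows are supported on consecutive blocks of length $2^j$, on which they equal $2^{-j/2}(1,\dots,1,-1,\dots,-1)$. For fixed $J$, put
$$T_J=(1-2^{-J})^{-1/2}\sum_{j=1}^J2^{-j/2}\,T(H_jY,H_jX),$$
where the $j$th statistic uses the model $H_j\mathcal F$.

**Corollary 3.** *Suppose (S) holds for each of $H_1\mathcal F,\dots,H_J\mathcal F$. If any one of (Y-id), (X-id), (Y-sym) or (X-sym) holds, then $T_J\xrightarrow{d}\mathcal N(0,1)$. Theorem 2 holds for $T_J$, also under (Y-id), with $h$ replaced by $h(1-2^{-J})^{1/2}$ in its conclusions.*

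If (S) holds for every $H_j\mathcal F$, uniformity lets $J$ grow slowly with $n$, and the factor $(1-2^{-J})^{1/2}$ disappears.

### 2.5 Confidence intervals via inverting tests

Let $z_\alpha$ be the upper $\alpha$ quantile of $\mathcal N(0,1)$. If the pair $(Y-\theta X,X)$ satisfies the assumptions of the first part of Theorem 1, then
$$\{t:|T(Y-tX,X)|\le z_{\alpha/2}\}$$
contains $\theta$ with probability tending to $1-\alpha$. The same is true of $T_J$ under the assumptions of Corollary 3. In particular, this covers partially linear models with an arbitrary contribution of $Z$ to $Y$ when the model for $X$ is correct.

## 3. High dimensions

For $\mathcal B\subseteq\mathbb R^n$, write $w(\mathcal B)=\mathbb E\sup_{b\in\mathcal B}|\langle G,b\rangle|$, where $G\sim\mathcal N_n(0,I)$.

**Theorem 4.** *Let $Z\in\mathbb R^{n\times p}$ and $W\in\mathbb R^{n\times q}$ be arbitrary, and let $s\ge1$. Suppose*
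$$\mathcal F\subseteq\{Z\beta+W\beta'+b:\ \|\beta\|_0\le s,\ \beta'\in\mathbb R^q,\ b\in\mathcal B\},$$
*where*
$$s\log(e+p/n)=o(\sqrt n),\qquad q=o(n),\qquad w(\mathcal B)=o(\sqrt n).$$
*Then (S) holds for $\mathcal F$ and for each $H_j\mathcal F$, uniformly over $Z$ and $W$.*

The case $q=0$, $\mathcal B=\{0\}$ gives the following counterpart of Theorem 5 of Shah and Bühlmann (2019).

**Corollary 5.** *Let $s\log(e+p/n)=o(\sqrt n)$ and $X\perp\!\!\!\perp Y\mid Z$. Suppose one of $X$ and $Y$ follows an $s$-sparse linear model whose errors are as in (Y) and are symmetric or identically distributed. Then $T_J\xrightarrow{d}\mathcal N(0,1)$, whatever the design and the other variable.*

**Example 1.** Take a uniformly bounded function class with a finite uniform entropy integral. Let the columns of the matrix in Theorem 4 form a net of the class at empirical radius $t_n$. Choose $t_n\to0$ so slowly that the logarithm of the size of the net is $o(\sqrt n)$. Take $s=1$, and let $\mathcal B$ consist of the approximation errors. Dudley's inequality gives $w(\mathcal B)=o(\sqrt n)$, so (S) holds.

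**Example 2.** Since $f$ may depend on $\varepsilon$, we can first subtract from $X$ and $Y$ any separate regression fits, without sample splitting. The set $\mathcal F$ then only has to contain the estimation error of the correct regression with high probability.

For the Lasso with $\ell_1$ error $O_{\mathbb P}(s\sqrt{\log(p)/n})$ and columns of norm $\sqrt n$, this set can be given width $o(\sqrt n)$ whenever $s\log p=o(\sqrt n)$. For a general class learnt at its critical radius $\delta_n$, the set has width of order $n\delta_n^2$, so $\delta_n=o(n^{-1/4})$ suffices. These are the conditions of Shah and Bühlmann (2019) and, in fixed-design form, of Gu et al. (2026).

## 4. Necessity

Consider a family of designs, each with a model $\mathcal F$ containing $0$. Let $Q_h$ be the law under which the pairs $(X_i,Y_i)$ are i.i.d. standard bivariate normal with correlation $h/\sqrt n$. Fix $\alpha\in(0,1)$. We call a sequence of tests *efficient* if the following hold uniformly over the designs.

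- **(E1)** Its rejection probability is at most $\alpha+o(1)$, uniformly over null distributions with $Y=f+\varepsilon$. Here $f\in\mathcal F$ is deterministic, $X$ is arbitrary, and $\varepsilon\sim\mathcal N_n(0,\sigma^2I)$ is independent of $X$, with $\sigma^2\in[1/2,1]$.
- **(E2)** Its power against $Q_1$ is at least $\Phi(1-z_\alpha)-o(1)$.

These requirements are much weaker than the conclusions of Theorems 1 and 2.

A function class $\mathcal G$ *$t$-shatters* points $z_1,\dots,z_N$ if there are levels $a_1,\dots,a_N$ such that, for every choice of signs $\zeta_l$, some $g\in\mathcal G$ has $\zeta_l\{g(z_l)-a_l\}\ge t$ for all $l$. Let $\operatorname{fat}(\mathcal G,t)$ be the supremum of such $N$.

**Theorem 6.** *In each of the following cases, three statements are equivalent: an efficient sequence of tests exists; (S) holds uniformly over the designs; the displayed condition holds.*

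*(a) The designs are all $n\times p$ matrices, and $\mathcal F=\{Z\beta:\|\beta\|_0\le s\}$ with $1\le s\le p$. The condition is*
$$\min\Big\{\frac pn,\ \frac{s\log(e+p/n)}{\sqrt n}\Big\}\to0 .$$

*(b) $\mathcal G_n$ is a symmetric convex class of real functions on a set, the designs are all $n$-tuples of points of that set, and $\mathcal F=\{(g(Z_i))_{i\le n}:g\in\mathcal G_n\}$. The condition is*
$$\operatorname{fat}(\mathcal G_n,t/\sqrt n)=o(n)\quad\text{for every }t>0 .$$

For a class that does not depend on $n$, the condition in (b) reads $\operatorname{fat}(\mathcal G,t)=o(t^{-2})$ as $t\to0$.

**Example 3.** Let $\mathcal G$ consist of the functions on $\{2,3,\dots\}$ with $|g(j)|\le a_j$, where $a_j$ is decreasing. The condition becomes $a_j=o(j^{-1/2})$. It holds for $a_j=(j\log j)^{-1/2}$. Since $\sum_ja_j^2=\infty$, some distribution $(\pi_j)$ has $\sum_ja_j\sqrt{\pi_j}=\infty$, and $\mathcal G$ is not Donsker for that distribution.

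It is natural to hope that (Y) alone, without symmetry or identical distribution, would suffice for Theorem 1. No test achieves this while retaining local power.

**Proposition 7.** *Let $Z=I_n$, let $X\in\{-1,1\}^n$ be fixed, and let $n^{\delta/(2+2\delta)}\ll s\ll\sqrt n$. Suppose a sequence of tests has asymptotic level $\alpha$ uniformly under (Y) with $f=0$, for a sufficiently large constant $M$. Then for every $h>0$ there are $s$-sparse vectors $\beta$ such that its power against*
$$Y\sim\mathcal N_n(hX/\sqrt n+Z\beta,\,I)$$
*is at most $\alpha+o(1)$.*

## 5. Discussion

The familiar bound on the bias of a debiased statistic requires the correct regression to be estimated accurately. The construction here only requires a fitted value that changes little when a member of the model is added. This is why the relevant complexity is that of a sumset, and why design conditions disappear.

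Several questions remain open.

- Our results concern what is statistically possible. We have no polynomial-time algorithm for $T$, its tuning uses the specified model (including the bound $s$), and the convergence we prove may be slow.
- Condition (S) is not necessary for every nonconvex model. It fails for the lattice $n^2\mathbb Z^n$, although rounding recovers $f$ exactly. Example 2 deals with this case. We do not know whether efficient inference always implies that some estimator has an error set satisfying (S).
- The errors of generalised linear models are typically neither symmetric nor identically distributed, and they are not covered.

## Appendix A. Proofs

### A.1 Standard results

We use the symmetrisation and contraction inequalities for Rademacher sums, together with the facts below. For (T1)–(T4), see Ledoux and Talagrand (1991) and Boucheron, Lugosi and Massart (2013).

- **(T1)** (Efron–Stein.) If $\Psi$ is a function of independent uniform signs, and $\Psi^{(i)}$ is its value with the $i$th sign reversed, then $\operatorname{Var}\Psi\le\frac12\sum_i\mathbb E(\Psi^{(i)}-\Psi)_+^2$.
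- **(T2)** For a set $A$ of $N$ points in $[-1,1]^n$, $\mathbb E\max_{a\in A}\langle\zeta,a\rangle\le\sqrt{2n\log N}$.
- **(T3)** (Sauer–Shelah.) Fix $a\in\mathbb R^n$ and $1\le D\le n$. As $v$ ranges over a subspace of dimension at most $D$, the vector $(\mathbb 1\{v_i>a_i\})_i$ takes at most $(en/D)^D$ values.
- **(T4)** (Sudakov.) A set $\mathcal B$ can be covered by $\exp\{Cw(\mathcal B)^2/t^2\}$ balls of radius $t$, where $C$ is universal.
- **(T5)** (Mendelson and Vershynin, 2003, Theorem 1.) For $0<t<1$, a set $A\subseteq[-1,1]^n$ can be covered by $(2/t)^{C\operatorname{fat}(A,ct)}$ balls of radius $t\sqrt n$, where $C,c>0$ are universal.

### A.2 Proof of Theorem 1

Write $\bar g=[g]_K$, and take $n$ large enough that $\max(m,2)\le K$ and $2K\le k$. If $w=u\pm v$, then
$$\sum_iw_i^2\mathbb 1\{|w_i|>K\}\le4\sum_i(|w_i|-K/2)_+^2\le8\{\kappa(u)+\kappa(v)\}. \tag{3}$$
Call $g$ a *fit* at $w$ if some pair $(l,g)$ attains the infimum defining $F(w)$ to within $1/n$.

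**Lemma 8.** *Let $w=u+v$ and $A=64\{\nu(u)+\nu(v)\}+1$.*

*(a) Every fit $g$ at $w$ lies in $\mathcal F_k$ and satisfies $\|\bar g\|^2+\sum_iw_i^2\mathbb 1\{|w_i|>K\}\le A$.*

*(b) For every $D\in\mathbb R^n$, $F(w+D)-F(w)-2\langle w,D\rangle\le6\sqrt A\,\|D\|+\|D\|^2+1$.*

*(c) If $V=f+e$ with $f\in\mathcal F_K$ and $e\in\mathcal U$, then $\Delta=R(V)-e$ lies in $\mathcal F_{2K}$ and $\|\Delta\|^2\le18\eta n$.*

*Proof.* (a) Comparison with $g=0$ gives
$$\sum_i\rho(w_i-g_i)+\lambda l\le\sum_i\rho(w_i)+1\le4K^2n+1,$$
so $l\le k$. We claim that
$$\rho(w_i-g_i)-\rho(w_i)\ge\bar g_i^2-2w_i\bar g_i-7w_i^2\mathbb 1\{|w_i|>K\}.$$
If $|w_i|\le K$, this holds because $\rho(w_i-g_i)\ge\rho(w_i-\bar g_i)=(w_i-\bar g_i)^2$. If $|w_i|>K$, the left side is at least $-4w_i^2$, while $\bar g_i^2-2w_i\bar g_i\le3w_i^2$.

Summing over $i$ gives
$$\|\bar g\|^2\le2\langle w,\bar g\rangle+7\sum_iw_i^2\mathbb 1\{|w_i|>K\}+1 .$$
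Now apply (3) and the definition of $\nu$.

(b) Let $\psi(a)=a\mathbb 1\{|a|\le2K\}$, so that $\rho(a+t)\le\rho(a)+2\psi(a)t+t^2$ for all $a,t$. Using a fit $g$ at $w$ as a candidate at $w+D$, we obtain
$$F(w+D)\le F(w)+2\sum_i\psi(w_i-g_i)D_i+\|D\|^2+1 .$$
The quantity $|\psi(w_i-g_i)-w_i|$ is bounded in three cases:

- it equals $|\bar g_i|$ if $|w_i|\le K$ and $|g_i|\le K$;
- it is at most $3K=3|\bar g_i|$ if $|w_i|\le K<|g_i|$;
- it is at most $3|w_i|$ if $|w_i|>K$.

By (a), the sum of its squares is at most $9A$. The Cauchy–Schwarz inequality finishes the proof.

(c) The first rule defining $R(V)$ applies, so $\Delta\in\mathcal F_{2K}\subseteq\mathcal F_k$. Hence $\langle\Delta,\bar\Delta\rangle\le\nu(R(V))+\nu(e)\le2\eta n$. Also $\Delta_i^2\le\Delta_i\bar\Delta_i+\Delta_i^2\mathbb 1\{|\Delta_i|>K\}$, and by (3) the last terms sum to at most $16\eta n$. ∎

**Lemma 9.** *Let $e$ have independent entries with mean zero, variance $\sigma^2\ge1/M$ and $\mathbb E|e_i|^{2+\delta}\le M$. Let $d$ be deterministic with $\|d\|=O(1)$. Then*
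$$\mathbb E\,\nu(e+d)=o(\eta n),\qquad \mathbb E\sup_{g\in\mathcal F_k}\Big|\sum_i(e_i^2-\sigma^2)\bar g_i^2\Big|=o(\eta n),$$
*and $\mathbb P(e+d\in\mathcal U)\to1$.*

*Proof.* Since $\bar g=K[g/K]_1$ and $g/K\in\mathcal F_k$, we have $\mathbb E\sup_g|\langle\zeta,\bar g\rangle|\le Kn\gamma_n$. Contraction then gives $\mathbb E\sup_g|\sum_i\zeta_i\bar g_i^2|\le4K^2n\gamma_n$.

Let $(V_i,a_i)$ be either $(e_i,\bar g_i)$ or $(e_i^2-\sigma^2,\bar g_i^2)$. In both cases the $V_i$ are independent and centred, with bounded moments of order $1+\delta/2$. Symmetrise, split $V_i$ at level $B=K^{6/\delta}$, and apply contraction to the bounded part. This gives
$$\mathbb E\sup_g\Big|\sum_iV_ia_i\Big|\le8BK^2n\gamma_n+2K^2\sum_i\mathbb E|V_i|\mathbb 1\{|V_i|>B\}=O(n/K).$$

Moreover, $\mathbb E\kappa(e)\le nM(4/K)^\delta$ and $\nu(e+d)\le2\nu(e)+K\sqrt n\|d\|+2\|d\|^2$. Since $\eta=1/\log K$, both displayed claims follow. The last claim follows from Markov's inequality and $\|e+d\|^2/n-\sigma^2\to0$ in probability. ∎

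**Lemma 10.** *In Lemma 9, suppose also that each $e_i$ is symmetric. Then, uniformly over deterministic $u\in\mathcal U$,*
$$F(u+e+d)-F(u-e-d)=4\langle u,e+d\rangle+o_{\mathbb P}(\|u\|).$$

*Proof.* First let $d=0$, and put $\Psi(e)=F(u+e)-2\langle u,e\rangle$. We must bound $\Psi(e)-\Psi(-e)$. Given $(|e_i|)_i$, the two terms have the same distribution. By (T1),
$$\mathbb E\{\Psi(e)-\Psi(-e)\}^2\le2\sum_i\mathbb E\{\Psi(e^{(i)})-\Psi(e)\}_+^2, \tag{4}$$
where $e^{(i)}$ has its $i$th sign reversed.

Let $g$ be a fit at $u+e$. Using it as a candidate at $u+e^{(i)}$ shows that $\Psi(e^{(i)})-\Psi(e)\le t_i+1/n$, where
$$t_i=\rho(u_i-g_i-e_i)-\rho(u_i-g_i+e_i)+4u_ie_i .$$
For all real $a$ and $b$, we have $|\rho(a-b)-\rho(a+b)|\le4|b|\min(|a|,2K)$. There are three cases.

- If $|u_i|+|e_i|\le K$ and $|g_i|\le K$, there is no truncation and $t_i=4g_ie_i$.
- If $|u_i|+|e_i|\le K<|g_i|$, then $|t_i|\le12K|e_i|$.
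- If $|u_i|+|e_i|>K$, then $|t_i|\le8|u_ie_i|+8|\bar g_ie_i|$.

Consequently
$$|t_i|\le12|\bar g_ie_i|+8|u_ie_i|\mathbb 1\{|u_i|+|e_i|>K\}.$$

By Lemma 8(a) and both bounds of Lemma 9,
$$\mathbb E\sum_i\bar g_i^2e_i^2\le\sigma^2\,\mathbb E\|\bar g\|^2+o(\eta n)=O(\eta n).$$
Splitting according to whether $|u_i|$ or $|e_i|$ exceeds $K/2$ gives
$$\mathbb E\sum_iu_i^2e_i^2\mathbb 1\{|u_i|+|e_i|>K\}\le4\sigma^2\kappa(u)+M(2/K)^\delta\|u\|^2 .$$
Since $\kappa(u)\le\eta n\le\sqrt\eta\,\|u\|^2$, the right side of (4) is $o(\|u\|^2)$.

For general $d$, apply Lemma 8(b) at $w=u+e$ with $D=d$, and at $w=u+e+d$ with $D=-d$. By Lemma 9, $A=O_{\mathbb P}(\eta n)$ in both cases. Therefore
$$F(u+e+d)=F(u+e)+2\langle u+e,d\rangle+O_{\mathbb P}(\sqrt{\eta n}).$$
Subtract the same identity for $(-e,-d)$, and use $\sqrt{\eta n}\le\eta^{1/4}\|u\|$. ∎

We now prove the theorem. Condition on $X$, so that $u=R^X\in\mathcal U$ and $d$ are fixed. We may suppose that $\|d\|$ is bounded.

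With probability tending to one, $f\in\mathcal F_K$ and $\varepsilon+d\in\mathcal U$. Lemma 8(c) then gives $R^Y=\varepsilon+d+\Delta$, with $\Delta\in\mathcal F_{2K}$ and $\|\Delta\|^2\le18\eta n$. In particular, $\|R^Y\|/(\sigma\sqrt n)\to1$ in probability.

By (1), deleting $\Delta$ changes $F(u+R^Y)-F(u-R^Y)$ by at most
$$4K\lambda\le20K^3\gamma_n\sqrt n=o(\|u\|).$$
Lemma 10 now yields (2). Finally,
$$\frac{\|u\|_\infty}{\|u\|}\le\frac{K/4+\sqrt{\eta n}}{\eta^{1/4}\sqrt n}\to0, \tag{5}$$
so Lyapunov's theorem applies to $\langle u,\varepsilon\rangle/(\sigma\|u\|)$. All bounds are uniform in $u$, so the conditioning can be removed. The case (X-sym) follows because $T$ is symmetric in $X$ and $Y$. ∎

### A.3 Proof of Theorem 2

Write $R=R^X$. By Lemma 9, $\xi\in\mathcal U$ with probability tending to one.

(i) We have $Y=(f+\theta\mu)+\theta\xi+\varepsilon$, and $f+\theta\mu\in\mathcal F_{2m}$ with probability tending to one. So (2) applies with $d=\theta\xi$. Lemma 8(c) gives $\|R-\xi\|=o_{\mathbb P}(\sqrt n)$, and hence $\langle R,d\rangle/\|R\|=h\tau+o_{\mathbb P}(1)$.

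(ii) Apply (2) with $d=\theta X$. It suffices to show that
$$\langle R,X\rangle/\|R\|\ge\sqrt n\,\{\tau-o_{\mathbb P}(1)\}.$$
Note that $\langle\xi,X\rangle=n\tau^2+o_{\mathbb P}(n)$. If $R$ is given by the second rule, the claim follows by comparison with $u=\xi$.

Otherwise $R=X-g$ with $g\in\mathcal F_K$. Since $\mu$ is bounded, $\kappa(X)=o_{\mathbb P}(\eta n)$. Thus $\|g-\bar g\|^2\le2\kappa(X)+2\kappa(R)=O_{\mathbb P}(\eta n)$. Uniformly over $u\in\mathcal U$, it follows that
$$|\langle u,g\rangle|\le\eta n+\|u\|\,\|g-\bar g\|=o_{\mathbb P}(\sqrt n\,\|u\|).$$
Taking $u=R$ gives $\langle R,X\rangle/\|R\|=\|R\|+o_{\mathbb P}(\sqrt n)$. Taking $u=\xi$ gives $\|R\|\,\|\xi\|\ge\langle R,\xi\rangle=n\tau^2+o_{\mathbb P}(n)$. Together these prove the claim. ∎

### A.4 Proof of Corollary 3

Under (Y-id) or (Y-sym), the entries of $H_j\varepsilon$ are independent and symmetric. They have variance $\sigma^2$ and bounded moments of order $2+\delta$. Applying (2) at each level gives $T_J=\langle a,\varepsilon\rangle/\sigma+o_{\mathbb P}(1)$, where
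$$a=(1-2^{-J})^{-1/2}\sum_{j=1}^J2^{-j/2}\,\frac{H_j^\top R(H_jX)}{\|R(H_jX)\|}.$$
The rows of $H_1,\dots,H_J$ are orthonormal, so $\|a\|=1$. By (5), $\|a\|_\infty\to0$, and Lyapunov's theorem applies. The cases (X-id) and (X-sym) follow by symmetry.

Under the alternative, level $j$ has local parameter $2^{-j/2}h$, and the argument of Section A.3 applies to it. The weighted sum of these parameters is $h(1-2^{-J})^{1/2}$. ∎

### A.5 Proof of Theorem 4

Choose $k$ with $k/\sqrt n\to\infty$ so slowly that $ks\log(e+p/n)=o(n)$ and $kw(\mathcal B)=o(n)$. Each $g\in\mathcal F_k$ has the form $Z\beta+W\beta'+b$, where $\|\beta\|_0\le ks$ and $b$ lies in $k$ times the symmetric convex hull of $\mathcal B$.

Fix $t>0$. By (T4), the latter set is covered by $e^{o(n)}$ balls of radius $t\sqrt n$. Replacing $b$ by the centre of its ball changes $n^{-1}\sum_i\zeta_i[g_i]_1$ by at most $t$.

With $x=ks/n\to0$, the logarithm of the number of supports is at most
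$$ks\log\Big(e+\frac{ep}{ks}\Big)\le nx\{\log(e+p/n)+\log(e/x)\}=o(n).$$
Fix a centre, a support and a level $a\in[-1,1]$. By (T3) with $D=ks+q=o(n)$, the vector $(\mathbb 1\{g_i>a\})_i$ takes $e^{o(n)}$ values. Since
$$[g_i]_1=\int_{-1}^1\big(\mathbb 1\{g_i>a\}-\tfrac12\big)\,da,$$
(T2) gives $r(k)\le t+o(1)$. This bound does not involve $Z$ or $W$, and $t$ is arbitrary.

The model $H_j\mathcal F$ has the same form, with $H_jZ$, $H_jW$ and $H_j\mathcal B$. Jensen's inequality gives $w(H_j\mathcal B)\le w(\mathcal B)$, so the same argument applies. ∎

Corollary 5 follows from Theorem 4 and Corollary 3.

### A.6 Proof of Theorem 6

If (S) holds uniformly, Theorems 1 and 2 show that $\mathbb 1\{T>z_\alpha\}$ is efficient. It remains to prove that the displayed conditions imply (S), and that they are necessary for efficiency.

**Sufficiency.** In (a), apply Theorem 4. For those $n$ at which $p/n$ is the smaller of the two quantities, let the design play the role of $W$, with a single zero column as the sparse part.

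In (b), we have $\mathcal F_l=l\mathcal F$. Points that are $t$-shattered by $[\mathcal F_l]_1$ are $(t/l)$-shattered by $\mathcal G_n$. Fix $C_0,t>0$ and take $l=\lceil C_0\sqrt n\rceil$. Then (T5) and (T2) give $r(l)\le t+o(1)$, uniformly over the designs. A diagonal argument supplies $k$.

**Necessity.** Let $S=\langle X,Y\rangle/\sqrt n$. We allow the design to be random, and take it independent of $(X,Y)$ under $Q_h$.

**Lemma 11.** *Suppose an efficient sequence of tests exists. Let $P_n$ be mixtures of the null distributions in (E1) that are contiguous to $Q_0$. Then $\limsup_nP_n(S>z_\alpha)\le\alpha$.*

*Proof.* Let $\phi$ be the efficient test, and let $\Lambda=dQ_1/dQ_0$. Under $Q_0$, we have $\log\Lambda=S-\frac12+o_{\mathbb P}(1)$ and $S\xrightarrow{d}\mathcal N(0,1)$.

Put $c=e^{z_\alpha-1/2}$ and $\phi^*=\mathbb 1\{\Lambda>c\}$. The test $\phi^*$ has limiting size $\alpha$ and limiting power $\Phi(1-z_\alpha)$. By (E1) and (E2),
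$$\mathbb E_{Q_0}\{|\phi^*-\phi|\,|\Lambda-c|\}=\mathbb E_{Q_1}(\phi^*-\phi)-c\,\mathbb E_{Q_0}(\phi^*-\phi)\le o(1).$$
The limit law of $\Lambda$ is continuous, so $\phi-\mathbb 1\{S>z_\alpha\}\to0$ in $Q_0$-probability. By contiguity the same holds under $P_n$, and (E1) gives the claim. ∎

*Case (a).* Suppose the condition fails, and put $\ell=\log(e+p/n)$. Along a subsequence, $p\ge cn$ and $s\ge c\sqrt n/\ell$ for some $c>0$. Set
$$s'=\lceil c\sqrt n/\ell\rceil\le s,\qquad p'=\lfloor p/s'\rfloor,\qquad h=c/3,\qquad a^2=h/\sqrt n .$$

Divide the rows into $s'$ blocks, each of size at most $n/s'+1$. Give each block its own $p'$ columns, with independent standard normal entries on that block. All other entries of $Z$ are zero.

Let $\beta$ equal $a$ at one uniformly chosen column of each block, and zero elsewhere. Given $(Z,\beta)$, let $X$ and $Y$ be independent $\mathcal N_n(Z\beta,(1-a^2)I)$ vectors. This defines a null mixture $P_n$. Under $P_n$, the law of $(X,Y)$ is $Q_h$, so $S\xrightarrow{d}\mathcal N(h,1)$.

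The ratio $dP_n/dQ_h$ is a product over blocks of averages of $p'$ likelihood ratios, one for each column. Under $Q_h$ and given $(X,Y)$, these ratios are independent with mean one.

The squared multiple correlation between an entry of the chosen column and $(X_i,Y_i)$ is $2a^2/(1+a^2)$. Hence, for a block of size $n'$, each ratio has second moment
$$\Big(\frac{1+a^2}{1-a^2}\Big)^{n'}\le e^{3a^2n'}\le e^{\ell+3a^2}$$
for large $n$. It follows that
$$\mathbb E_{Q_h}\Big(\frac{dP_n}{dQ_h}\Big)^2\le\exp\Big(\frac{s'e^{\ell+3a^2}}{p'}\Big).$$
This is bounded, because $s'e^\ell/p'\le2s'^2(e+p/n)/p$, $s'^2=O(n)$ and $p\ge cn$. Thus $P_n$ is contiguous to $Q_h$, and hence to $Q_0$. By Lemma 11, no efficient sequence exists.

*Case (b).* Suppose the condition fails. Along a subsequence, $\mathcal G_n$ then $(t/\sqrt n)$-shatters points $z_1,\dots,z_N$, where $cn\le N\le n$ and $c,t>0$ are fixed.

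Take half the difference of the functions realising two opposite sign patterns. It belongs to $\mathcal G_n$ and realises the first pattern with all levels equal to zero. The restriction of $\mathcal G_n$ to these points is convex, so by separation it contains the cube $[-t/\sqrt n,t/\sqrt n]^N$.

Partition the rows into nonempty sets $I_1,\dots,I_N$, and put $Z_i=z_l$ for $i\in I_l$. Draw $X\sim\mathcal N_n(0,I)$. Let $Y=f_X+\varepsilon$, where $\varepsilon\sim\mathcal N_n(0,I)$ is independent of $X$, and $f_X\in\mathcal F$ equals
$$\frac t{\sqrt n}\operatorname{sgn}\Big(\sum_{i\in I_l}X_i\Big)\quad\text{on }I_l .$$
Each value of $X$ gives a null distribution in (E1), so this is a null mixture $P_n$. Since $\|f_X\|=t$, its likelihood ratio with respect to $Q_0$ has second moment $e^{t^2}$, and $P_n$ is contiguous to $Q_0$. Under $P_n$,
$$S=\frac tn\sum_{l=1}^N\Big|\sum_{i\in I_l}X_i\Big|+\frac{\langle X,\varepsilon\rangle}{\sqrt n}.$$
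The first term has mean at least $ct\sqrt{2/\pi}$ and variance at most $t^2/n$. The second is asymptotically standard normal. By Lemma 11, no efficient sequence exists. ∎

### A.7 Proof of Proposition 7

Put $\pi=s/(2n)$ and $A=2h\sqrt n/s$, so that $A\pi=h/\sqrt n$. Let $B_i\sim\text{Bernoulli}(\pi)$ and $G_i\sim\mathcal N(0,1)$ all be independent, and set
$$Y_i=AX_i(\pi-B_i)+G_i .$$
The assumption on $s$ gives $A^{2+\delta}\pi\to0$. Thus the $Y_i$ are independent and centred, with common variance $1+o(1)$ and bounded moments of order $2+\delta$. This is a null distribution satisfying (Y) with $f=0$, so the test rejects with probability at most $\alpha+o(1)$.

Given $B$, however, $Y\sim\mathcal N_n(hX/\sqrt n+\beta,I)$ with $\beta_i=-AX_iB_i$. This $\beta$ is $s$-sparse with probability tending to one. Averaging over $B$ gives the result. ∎
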